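\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bS}{{\mathbf S}}
\newcommand{\bT}{{\mathbf T}}
\newcommand{\bZ}{{\mathbf Z}}
\newcommand{\bQ}{{\mathbf Q}}
\newcommand{\bF}{{\mathbf F}}
\newcommand{\bR}{{\mathbf R}}
\newcommand{\bC}{{\mathbf C}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\fM}{{\mathfrak M}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Wh}{Wh^{\rm Top}}
\DeclareMathOperator{\fib}{fiber}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Seq}{Seq}
\DeclareMathOperator{\rel}{rel}
\DeclareMathOperator{\THH}{THH}
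\DeclareMathOperator{\TC}{TC}

\begin{document}
\title{The Algebraic $K$-theory of the Circle:\\ Nil-terms and a Kahn-Priddy Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, at every prime, the homotopy type of the Nil-terms in Waldhausen's
$A(S^1)$, and hence of the topological Whitehead spectrum of the circle. The answer
is built from the cokernel of $J$ and the fibers of the Harris-Segal maps from
classifying spaces of cyclic groups to the $K$-theory of finite fields. This expresses
all stable topological pseudoisotopy groups of closed negatively curved manifolds in
terms of classical stable homotopy theory. We also prove the Kahn-Priddy theorem for
the circle: the transfer $\widetilde A(S^1{\times}B\Sigma_p \rel S^1)\ra A(S^1)$ is
surjective on $p$-local homotopy groups in all degrees greater than one.
\end{abstract}

\section{Introduction}\label{Introduction}

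Let $A(X)$ be Waldhausen's algebraic $K$-theory spectrum of a space $X$, let $\bS$ be
the sphere spectrum, and let $NA$ be the cofiber of $K(\bS)\ra K(\bS[t])$. The
fundamental theorem \cite{HKVWW} gives a splitting
\begin{equation}\label{fundamental}
A(S^1)\simeq A(*)\vee\Sigma A(*)\vee NA\vee NA,
\end{equation}
in which the two Nil-terms make up the topological Whitehead spectrum $\Wh(S^1)$.
We identify $NA$ in theorem \ref{main} and prove the Kahn-Priddy theorem for $A(S^1)$
in theorem \ref{KP}.

The circle is important because Farrell and Jones \cite{FJ} reduced the stable
topological pseudoisotopy theory of every closed negatively curved manifold to
$\Wh(S^1)$. The summand $A(*)$ has been described by Rognes \cite{Ro02,Ro03} and by
Blumberg and Mandell \cite{BM}. Much less has been known about $NA$. It is $1$-connected
and rationally trivial, and $\pi_2$ goes back to Igusa \cite{Igusa}. Following a
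strategy of Madsen \cite{Madsen}, Grunewald, Klein and Macko \cite{GKM} computed the
$p$-primary part through degree $4p-7$ for $p$ odd, and Hesselholt \cite{He09} computed
the homotopy groups through degree $3$. At odd primes the $K(1)$-localization of $NA$
follows from a theorem of Devalapurkar and Raksit \cite{DR}.

To state the result, fix a prime $p$ and complete the following spectra at $p$.
Let $\bT$ be the circle group and put $B_k=\Sigma^\infty_+BC_{p^k}$. Let
$\rho\colon B_k\ra B_{k-1}$ be induced by $z\mapsto z^p$, and let
$\tr_k\colon\Sigma B_k\ra\bS$ be the restriction of the circle transfer
$\Sigma\Sigma^\infty_+B\bT\ra\bS$. If $p^k>2$, choose a prime $r_k$ such that $p^k$
exactly divides $r_k-1$. An embedding $C_{p^k}\subset\bF_{r_k}^\times$ induces the
Harris-Segal map $h_k$, and we put
\[
D_k=\fib\bigl(h_k\colon B_k\lra K(\bF_{r_k})\bigr).
\]
If $p^k=2$, put $D_1=\fib(\rho)=\Sigma^\infty\bR P^\infty$. Finally, let $M=\bS$ for
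$p$ odd, let $M=\bS\cup_\eta e^2$ for $p=2$, and put
\[
c=\tau_{\geq2}\fib(M\lra L_{K(1)}M).
\]
For $p$ odd, $c$ is the usual cokernel of $J$ spectrum.

\begin{theorem}\label{main}
Let $p$ be any prime.
\begin{enumerate}
\item For $k\geq1$ the composite
\[
\Sigma D_k\lra\Sigma B_k\xrightarrow{\ \tr_k-\tr_{k-1}\circ\rho\ }\bS\lra M
\]
lifts to a map $\delta_k\colon\Sigma D_k\ra c$, uniquely up to homotopy.
\item The spectrum $NA_{(p)}$ is a wedge, indexed by the positive integers prime to $p$,
of copies of
\[
N=\fib\Bigl(\delta=(\delta_k)\colon\bigvee_{k\geq1}\Sigma D_k\lra c\Bigr).
\]
\end{enumerate}
\end{theorem}

Being rationally trivial, $NA$ is the wedge of its localizations, so the theorem gives
its integral homotopy type. For homotopy groups we obtain the following.

\begin{theorem}\label{groups}
Let $n\geq1$.
\begin{enumerate}
\item There is a long exact sequence
\[
\cdots\lra\pi_{n+2}c\lra\pi_{n+1}N\lra\bigoplus_{k\geq1}\pi_nD_k
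\stackrel{\delta_*}{\lra}\pi_{n+1}c\lra\cdots,
\]
and $\pi_nB_k\cong\pi_nD_k\oplus K_n(\bF_{r_k})_{(p)}$ whenever $p^k>2$.
\item Let $T_n$ be the $p$-primary torsion subgroup of $\pi_n^s(\bC P^\infty_+)$. Then
$\pi_nD_k\cong T_n\oplus T_{n-1}$ for all but finitely many $k$.
\item The group $\pi_4\Wh(S^1)$ is a countably infinite direct sum of copies of
$\bZ/24\oplus\bZ/2$.
\end{enumerate}
\end{theorem}

As in the case of $A(*)$, the answer contains the stable homotopy groups of spheres, so
it can be made numerical only as far as the classical groups and transfers are known.
Part 3 records the first group beyond the range of \cite{He09}.

Our second subject is the transfer. Segal \cite{Segal} used power operations to prove
the theorem of Kahn and Priddy \cite{KP}, and Waldhausen \cite{Wa82} carried the
argument over to $A(*)$. Gunnarsson and Staffeldt \cite{GS} constructed operations
$\theta^p\colon A(X)\ra A(X{\times}B\Sigma_p)$ for every connected simplicial abelian
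group $X$. Their Theorem 1.2 states that, on homotopy groups of positive degree,
\begin{equation}\label{GSformula}
\phi_{p*}\theta^p_*=(-1)^{p-1}(p-1)!\,\tau^p_*,
\end{equation}
where $\phi_p$ is the transfer and $\tau^p$ is the $p$th power map of $X$. They deduce
a Kahn-Priddy theorem for certain $X$ on which $\tau^p$ is invertible, and they single
out $S^1$ for further study. On the Nil-terms $\tau^p_*$ is not surjective, and the
groups are not finitely generated. The theorem holds nevertheless. Write
$\widetilde A(X{\times}BG\rel X)$ for the fiber of $A(X{\times}BG)\ra A(X)$.

\begin{theorem}\label{KP}
For every prime $p$, the transfer
\[
\phi_{p*}\colon\pi_j\widetilde A(S^1{\times}B\Sigma_p\rel S^1)_{(p)}\lra\pi_jA(S^1)_{(p)}
\]
is surjective for $j\geq2$. It is not surjective for $j=1$.
\end{theorem}

In section \ref{Trace} we recall the reduction to the map
$\TC(\bS[t])\ra\TC(\bZ[t])$ and the description of its source. This part is standard;
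compare \cite{Madsen,GKM,He09}.

In section \ref{Linearization} we compute the effect of that map on topological
$K$-homology. A theorem of Bhatt, Clausen and Mathew \cite{BCM} moves the problem to the
perfectoid ring $\bZ_p[\zeta_{p^\infty}]^\wedge_p$. The topological cyclic homology of
the affine line over such a ring was computed by Riggenbach \cite{Ri}; see also
\cite{ER}. We repeat the calculation in a form that displays the map from the spherical
term, using the relation between the Bott class and roots of unity found by
Hesselholt \cite{He06}.

In section \ref{Fibration} we diagonalize the map and prove theorem \ref{main}. The
Harris-Segal splitting \cite{HS} plays a part like that of Segal's splitting of
$Q(\bC P^\infty)$ in the study of $A(*)$; compare \cite{KR,BM}. Theorem \ref{groups}
is proved in section \ref{Groups}.

In sections \ref{Transfer} and \ref{KahnPriddy} we prove theorem \ref{KP}. We show that
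$\tau^p_*$ is the identity on the cokernel of the transfer on Nil-terms, while
\eqref{GSformula} shows that it is zero there modulo $p$.

We end with the geometric application. If $X$ is a closed negatively curved manifold,
then $\pi_n\Wh(X)$ is a sum of copies of $\pi_n\Wh(S^1)$, one for each conjugacy class
of maximal cyclic subgroups of $\pi_1X$ \cite{FJ}. Thus theorem \ref{main} describes
all homotopy groups of the stable topological pseudoisotopy space of $X$. Moreover,
for $j\geq2$ in the concordance stable range, $\pi_j\operatorname{Homeo}(X)$ is a
countably infinite sum of copies of $\pi_{j+2}NA$; see the introductions to
\cite{GKM,He09}. In particular, when $\dim X$ is large,
\[
\pi_2\operatorname{Homeo}(X)\cong\bigoplus^{\infty}(\bZ/24\oplus\bZ/2).
\]

\section{Reduction to topological cyclic homology}\label{Trace}

Fix $p$. Unless we say otherwise, spectra, wedges, smash products and homotopy orbits
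are completed at $p$; the notations $NA$ and $A(X)$ keep their integral meaning.
Homotopy groups of complete spectra are derived $p$-complete. This class of groups is
closed under kernels and cokernels, and a $p$-divisible group in it is zero. We write
$L=L_{K(1)}$ and $\cK_*X=\pi_*L(KU\wedge X)$.

A Frobenius lift on a spectrum $X$ with $\bT$-action is an equivariant map
$X\ra X^{hC_p}$, where $\bT$ is identified with $\bT/C_p$. It makes $X$ a cyclotomic
spectrum, and it induces self-maps $\psi$ of $X$ and $\Psi$ of $X^{h\bT}$.

\begin{proposition}[\cite{BHM}; \cite{NS}, Proposition IV.3.4 and its proof]\label{BHM}
If $X$ is bounded below and has a Frobenius lift, there are natural cartesian squares
\[
\xymatrix{
\TC(X)\ar[r]\ar[d]&X^{h\bT}\ar[r]\ar[d]^{1-\Psi}&X\ar[d]^{1-\psi}\\
\Sigma X_{h\bT}\ar[r]^{\Nm}&X^{h\bT}\ar[r]&X.}
\]
The lower composite is the circle transfer. \qed
\end{proposition}

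Given a spectrum $X_0$ with $\bT$-action, let $X_k$ be its restriction along
$z\mapsto z^{p^k}$. The canonical maps $X_k\ra X_{k+1}^{hC_p}$ define a Frobenius lift on
$\bigvee_{k\geq0}X_k$, for which $\psi$ is the shift. Applying this construction to
$\bT_+\ra S^0\ra S^{\bC}$ gives a cofibration sequence
\begin{equation}\label{Ysequence}
Y\lra Y'\lra Y''.
\end{equation}
Here $Y_k=\Sigma^\infty_+\bT/C_{p^k}$ and $(Y_k)_{h\bT}=B_k$.

The reduced part of $\THH(\bS[t])$ is $\bigvee_{n\geq1}\Sigma^\infty_+\bT/C_n$, with
Frobenius lift coming from $\bT/C_n\cong(\bT/C_{pn})^{C_p}$; see \cite{Speirs}. So $Y$
is the part indexed by powers of $p$. The operation $V_m$ induced by $t\mapsto t^m$ acts
by the projections $\bT/C_n\ra\bT/C_{mn}$. For $m$ prime to $p$ it maps $Y$ by an
equivalence onto the part indexed by the $mp^k$. Now $\TC$ commutes with colimits of
connective cyclotomic spectra \cite{CMM}, and $K(\bZ[t])\simeq K(\bZ)$. The theorem of
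Dundas, Goodwillie and McCarthy \cite{DGM} therefore gives
\begin{equation}\label{defN}
NA^\wedge_p\simeq\bigvee_{(m,p)=1}V_mN,\qquad
N=\fib\bigl(\TC(Y)\ra\TC(Y\wedge\THH(\bZ))\bigr).
\end{equation}
Until theorem \ref{main} is proved, this is the definition of $N$. Since the
linearization map is $2$-connected, $N$ is $1$-connected.

Identify the underlying space of each $\bT/C_{p^k}$ with $S^1$ by $z\mapsto z^{p^k}$.
The cofiber of $1-\psi$ on $Y$ is then $\Sigma^\infty_+S^1=\bS\vee\Sigma\bS$, and
proposition \ref{BHM} gives a fibration sequence
\begin{equation}\label{spherical}
\TC(Y)\lra\bigvee_{k\geq0}\Sigma B_k\stackrel{\partial}{\lra}\bS\vee\Sigma\bS.
\end{equation}
We record three properties of $\partial$.
\begin{enumerate}
\item[(a)] Its first component on $\Sigma B_k$ is $\tr_k$, by naturality of the transfer
for $\bT/C_{p^k}\ra*$.
\item[(b)] On $\Sigma B_0$ it is the class of the circle with its invariant framing.
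With a suitable orientation this class is $(\eta,1)$.
\item[(c)] It commutes with $V=V_p$, which acts by the inclusions $B_k\ra B_{k+1}$ on
the source and by $\operatorname{diag}(1,p)$ on the target.
\end{enumerate}

We use two general theorems about discrete rings. The first is rigidity \cite{CMM}:
if a commutative ring $S$ is henselian along $p$, the fiber of $K\ra\TC$ is the same for
$S$ and $S/p$. As $LK$ and $L\TC$ vanish on $\bF_p$-algebras, it follows that
$LK(S)\simeq L\TC(S)$. The second is the Quillen-Lichtenbaum theorem \cite{RO,CM}:
for a regular noetherian $\bZ[1/p]$-algebra of finite dimension whose residue fields
have $p$-cohomological dimension at most $d$, where $d\geq1$, the map $K/p\ra LK/p$ is
an isomorphism on homotopy in degrees $\geq d-1$. We also recall that $\TC(\bF_p[t])$
and its reduction modulo $p$ have no homotopy above degree $1$ \cite{He96}.

\begin{lemma}\label{QL}
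Let $F$ be the fiber of the localization map of $\TC(Y\wedge\THH(\bZ))$ at $K(1)$. Then
$\pi_nF=0$ for $n\geq2$, and $\pi_1F$ is torsion free.
\end{lemma}

\begin{proof}
Let $S$ be the henselization of $\bZ_p[t]$ along $p$, so that $\TC(S)=\TC(\bZ[t])$.
The maps
\[
\TC(S)/p\longleftarrow K(S)/p\lra K(S[1/p])/p\lra LK(S[1/p])/p
\]
are isomorphisms in degrees $\geq2$. For the first, use rigidity. The second has fiber
$K(\bF_p[t])/p=H\bF_p$. For the third, the residue fields of $S[1/p]$ are algebraic
over $\bQ_p$ or $\bQ_p(t)$, so we may take $d=3$. Thus $\TC(S)/p\ra L\TC(S)/p$ is an
isomorphism in degrees $\geq2$. Passing to a summand, $\pi_n(F/p)=0$ for $n\geq2$.
Since $F$ is complete, both assertions follow.
\end{proof}

\section{The linearization map in topological $K$-theory}\label{Linearization}

Let $q$ be the standard character of $\bT$, so that
$KU^0B_k=\bZ_p[q]/(q^{p^k}-1)$. Then $\cK_1B_k=0$, and $\cK_0B_k$ has a basis $b_{k,a}$,
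$a\in\bZ/p^k$, dual to the basis $q^a$. Define $\Sigma U$ to be the $K(1)$-localization
of the cofiber of
\[
\Sigma^{-1}(\bS\vee\Sigma\bS)\lra\TC(Y)\lra\TC(Y\wedge\THH(\bZ)).
\]
By \eqref{spherical} there is an induced map $\ell\colon\bigvee_{k\geq0}B_k\ra U$.
This section is devoted to the following calculation.

\begin{theorem}\label{Kcalculation}
We have $\cK_1U=0$, and $\cK_0U$ is the completion of a free $\bZ_p$-module on
elements $[s]$, $s\in\bZ[1/p]/\bZ$, such that
\[
\ell_*(b_{k,a})=[a/p^k].
\]
\end{theorem}

The theorem of Bhatt, Clausen and Mathew \cite{BCM} provides an $E_\infty$-map
$KU\ra LK(\bZ[\zeta_{p^\infty}])$ such that, for each commutative ring $S$,
multiplication is an equivalence
\[
L(K(S)\wedge KU)\simeq LK(S\otimes\bZ[\zeta_{p^\infty}]).
\]
Let $R=\bZ_p[\zeta_{p^\infty}]^\wedge_p$, and take for $S$ the ring in lemma \ref{QL}.
Both $S$ and its integral extension $S\otimes\bZ[\zeta_{p^\infty}]$ are henselian along
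$p$. By rigidity, and after passing to a summand, we obtain
\begin{equation}\label{basechange}
L\bigl(\TC(Y\wedge\THH(\bZ))\wedge KU\bigr)\simeq L\TC(Y\wedge\THH(R)).
\end{equation}

The map from $KU$ has a connective refinement. In the localization sequences for the
rings $\bZ_p[\zeta_{p^n}]$, the transition maps on the fibers $K(\bF_p)$ are
multiplication by $p$. Hence $K(\bZ_p[\zeta_{p^\infty}])\simeq K(\bQ_p(\zeta_{p^\infty}))$.
The field has $p$-cohomological dimension one, so this spectrum is the connective cover
of its $K(1)$-localization. We get an $E_\infty$-map $ku\ra\TC(R)$. By adjunction
\cite[Section IV.4]{NS} it gives a map of cyclotomic $E_\infty$-rings
\begin{equation}\label{kumap}
ku\lra\THH(R),
\end{equation}
where $ku$ has the trivial action and its canonical Frobenius lift.

For $X$ one of $Y$, $Y'$, $Y''$, let $Q(X)$ be the cofiber of
\[
\fib(1-\psi)\wedge ku\lra\TC(X)\wedge ku\simeq\TC(X\wedge ku)\lra\TC(X\wedge\THH(R)).
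\]
Proposition \ref{BHM} gives natural maps of $ku$-modules
\[
\ell_X\colon\Sigma X_{h\bT}\wedge ku\lra Q(X).
\]
By \eqref{basechange}, the $K(1)$-localization of $\ell_Y$ is that of
$\Sigma\ell\wedge KU$.

Next we describe \eqref{kumap} on fixed points. Let $\beta$ be the Bott class and put
$\mu=q-1$. Then $\pi_0ku^{h\bT}=\bZ_p[[\mu]]$ and $\mu=\beta x$, where $x$ is the
complex orientation. The Frobenius $\varphi$ fixes $\beta$ and sends $q$ to $q^p$.
By \cite[Section 6]{BMS},
\[
\pi_*\THH(R)^{h\bT}=A_{\inf}[\sigma,x]/(\sigma x-\xi),\qquad
\pi_*\THH(R)^{t\bT}=A_{\inf}[x^{\pm1}].
\]
Here $A_{\inf}$ is the ring of Witt vectors of the tilt
$R^\flat=\bF_p[[(\epsilon-1)^{1/p^\infty}]]$, where $\epsilon=(1,\zeta_p,\dots)$. The
element $\xi=([\epsilon]-1)/([\epsilon^{1/p}]-1)$ generates the kernel of
$A_{\inf}\ra\pi_0\THH(R)=R$, and $\varphi$ is the Witt vector Frobenius on $A_{\inf}$.

\begin{lemma}[Compare \cite{He06}]\label{qimage}
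The image of $q$ in $A_{\inf}$ is $[\epsilon^a]$ for some nonzero $a\in\bZ_p$.
\end{lemma}

\begin{proof}
The image satisfies $\varphi(q)=q^p$, so it is a Teichm\"uller representative. It maps
to $1$ in $R$, so it is $[\epsilon^a]$ for some $a\in\bZ_p$. If $a=0$, then $\beta x=0$,
so $\beta=0$ in $\pi_2\THH(R)^{h\bT}$. That group contains $\pi_2\TC(R)$, because the Tate
spectrum is even. But $\beta$ is invertible in $L\TC(R)$, which is nonzero.
\end{proof}

We keep the names $q$ and $\mu$ for the images. Fix $r\geq1$ and put
\[
\Lambda=\bZ/p^r[[\mu]],\qquad W=A_{\inf}/p^r,\qquad\fM=\ker(W\ra\bZ/p^r),
\]
where the last map is induced by $R^\flat\ra\bF_p$. By lemma \ref{qimage}, $R^\flat$ is the
$\mu$-adic completion of $\bF_p[q^{\pm1/p^\infty}]$. Therefore $\mu$ is not a zero divisor
in $W$, and
\begin{equation}\label{groupring}
W/\mu\ \text{ is free over $\bZ/p^r$ on the $q^s$,}\quad s\in\bZ[1/p]/\bZ.
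\end{equation}
Elements of $\fM$ are nilpotent modulo $\mu$. This applies to both factors of
$\mu=\xi\cdot(\mu/\xi)$, so each of them defines the $\mu$-adic topology. The
automorphism $\varphi$ of $W[1/\mu]$ preserves $W$ and $\fM$. Also $\varphi(\mu)\in\mu W$,
and $\varphi^n(y)$ tends to zero for each $y\in\fM$.

For a $ku$-module $E$ write $\bar\pi_*E=\pi_*(E/p^r)[\beta^{-1}]=\pi_*(LE/p^r)$. Identify
all even degrees, and all odd degrees, by powers of $\beta$.

\begin{lemma}\label{trivialcase}
The source and target of $\ell_{Y'}$ have $\bar\pi_0=0$. On $\bar\pi_1$ this map is
\[
\bigoplus_{k\geq0}\Lambda[1/\mu]/\Lambda\lra W[1/\mu]/W,\qquad
(y_k)\longmapsto\sum_k\varphi^{-k}(y_k).
\]
\end{lemma}

\begin{proof}
Let $E$ be $ku$ or $\THH(R)$. The spectra $(Y'\wedge E)^{h\bT}/p^r$ and
$(Y'\wedge E)^{t\bT}/p^r$ are the limits of those obtained from the Postnikov sections
of $E$. For a Postnikov section both constructions commute with the wedge defining
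$Y'$. So the homotopy groups are even, and they consist of the sequences in
$\pi_*E^{h\bT}/p^r$, respectively $\pi_*E^{t\bT}/p^r$, that tend to zero in the Postnikov
filtration. In each degree this filtration defines the $\mu$-adic topology.

Write $\Seq(-)$ for the group of sequences $(y_k)_{k\geq0}$ that tend to zero
$\mu$-adically. Inverting $\beta=\mu x^{-1}=(\mu/\xi)\sigma$ turns the map whose fiber is
$\TC(Y'\wedge E)$ into
\begin{align*}
\nabla&\colon\Seq(\Lambda)\lra\Seq(\Lambda[1/\mu])&&\text{for }E=ku,\\
\nabla&\colon\Seq(W[1/\mu])\lra\Seq(W[1/\mu])&&\text{for }E=\THH(R),
\end{align*}
where $(\nabla y)_k=y_k-\varphi(y_{k-1})$ and $y_{-1}=0$. In both cases $\nabla$ is
injective. Hence $\bar\pi_0\TC(Y'\wedge E)=0$, and $\bar\pi_1\TC(Y'\wedge E)$ is the
cokernel of $\nabla$.

We claim that the second cokernel is identified with $W[1/\mu]/\fM$ by
$y\mapsto\sum\varphi^{-k}(y_k)$. Almost all terms of this sum lie in $\fM$, so the map
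is defined. It is surjective and it kills the image of $\nabla$. Suppose it kills $y$,
and put $z_k=\sum_{j\leq k}\varphi^{k-j}(y_j)$. Then $\nabla z=y$, and we must show that
$z$ tends to zero. Given $n\geq1$, choose $k_0$ with $y_j\in\mu^nW$ for $j>k_0$. The
hypothesis on $y$ gives $z_{k_0}\in\fM$. For $k\geq k_0$ we have
$z_k\equiv\varphi^{k-k_0}(z_{k_0})$ modulo $\mu^nW$, so $z_k\in\mu^nW$ for large $k$.
This proves the claim.

Finally, $\fib(1-\psi)\wedge ku\simeq\Sigma^{-1}ku$ has $\bar\pi_0=0$ and
$\bar\pi_1=\bZ/p^r$. By proposition \ref{BHM} it is also the fiber of $1-\Psi$ on
$(Y'\wedge ku)^{h\bT}$, so its $\bar\pi_1$ is $\Seq(\Lambda)/\nabla\Seq(\Lambda)$. The image
of this group in $W[1/\mu]/\fM$ is $W/\fM=\bZ/p^r$, so it injects. Dividing both
cokernels by it gives the stated map.
\end{proof}

The Thom class of $Y''_k$ is pulled back from that of $Y''_0$, so the Frobenius carries
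each Thom class to the next. Lemma \ref{trivialcase} therefore holds, with the same proof,
for $Y''$. On the $k$th summand the map $Y'\ra Y''$ is multiplication by the Euler class
$q^{p^k}-1=\varphi^k(\mu)$. On $W[1/\mu]/W$ it is consequently multiplication by $\mu$.
These maps are surjective. By \eqref{Ysequence}, the source and target of $\ell_Y$ have
$\bar\pi_0=0$, and on $\bar\pi_1$ we obtain
\begin{equation}\label{ellY}
\bigoplus_{k\geq0}\varphi^k(\mu)^{-1}\Lambda/\Lambda\lra\mu^{-1}W/W,\qquad
(y_k)\longmapsto\sum_k\varphi^{-k}(y_k).
\end{equation}
The $k$th summand is $\cK_0B_k/p^r$, contained in
$\cK_0(\Sigma^\infty_+B\bT)/p^r=\Lambda[1/\mu]/\Lambda$, and $\Lambda$ acts by cap product.
All this is compatible as $r$ varies. So $(q^{p^k}-1)^{-1}$ defines an element
$e_k\in\cK_0B_k$.

\begin{lemma}\label{residue}
There is a unit $\kappa\in\bZ_p$ such that $e_k=\kappa\,b_{k,0}$ for all $k$.
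\end{lemma}

\begin{proof}
View $e_k$ as the function $a\mapsto\langle q^a,e_k\rangle$ on $\bZ_p$, which has period
$p^k$. Put $w=q^{p^k}$. Restoring degrees, $e_k$ is the image of $\beta/(w-1)$ under the
boundary from $\bar\pi_2ku^{t\bT}$ to $\bar\pi_0ku_{h\bT}$. For $u\in\bZ_p^\times$, the
Adams operation $\psi^u$ sends this element to $u\beta/(w^u-1)$. The difference
\[
\frac{u}{w^u-1}-\frac1{w-1}
\]
lies in $\bZ_p[[w-1]]$, so it has boundary zero. Hence $e_k(ua)=e_k(a)$.

The factorization of $w^p-1$ gives
$e_k(a)=\sum_{j=0}^{p-1}e_{k+1}(a+jp^k)$. If $p^k$ does not divide $a$, each $a+jp^k$ is a
unit multiple of $a$. Then
\[
e_k(a)=pe_{k+1}(a)=p^2e_{k+2}(a)=\cdots,
\]
and $e_k(a)=0$. Taking $a=0$ now gives $e_k(0)=e_{k+1}(0)$. The common value is a unit,
since $e_0$ generates $\cK_0B_0$.
\end{proof}

\begin{proof}[Proof of theorem \ref{Kcalculation}]
By \eqref{groupring} the elements $[s]=\kappa^{-1}q^{-s}/\mu$ form a basis of
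$\mu^{-1}W/W$. By lemma \ref{residue} we have $b_{k,a}=\kappa^{-1}q^{-a}e_k$, and
\eqref{ellY} sends this element to $[a/p^k]$. Now pass to the limit over $r$.
\end{proof}

\section{A fibration sequence for the Nil-term}\label{Fibration}

We first collect the properties of the spectra $D_k$. For $p^k>2$ let $J_k$ be the fiber
of $\psi^{r_k}-1\colon KU\ra KU$. The Brauer lift identifies $K(\bF_{r_k})$ with
$\tau_{\geq0}J_k$; see \cite{Quillen} and \cite[Chapter VIII]{May}. The composite
$B_k\ra J_k\ra KU$ is then a faithful character of $C_{p^k}$, which we may take to be $q$.
The theorem of Harris and Segal \cite{HS} says that $h_k$ is split surjective on homotopy
groups; see also \cite[Section 5]{Kahn}. Its hypothesis at $p=2$, that $r_k\equiv1$
modulo $4$, holds because $k\geq2$.

\begin{lemma}\label{Dproperties}
\leavevmode
\begin{enumerate}
\item Each $D_k$ is $0$-connected. For fixed $n$, the order of $\pi_nD_k$ is bounded
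independently of $k$.
\item For $p^k>2$ we have $\cK_1J_k=0$, and $\cK_0B_k\ra\cK_0J_k$ is surjective, with kernel
spanned by the $b_{k,a}$ for which $p$ divides $a$.
\item There is a $K(1)$-equivalence $D_k\ra B_{k-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Atiyah-Hirzebruch spectral sequence there is a constant $C_n$ such that
$\pi_nB_k$ has order at most $C_np^k$ for $n$ odd, and at most $C_n$ for $n>0$ even.
The map $h_k$ is bijective on $\pi_0$ and surjective in all degrees, and
$K_{2i-1}(\bF_{r_k})_{(p)}$ has order at least $p^k$. This proves part 1.

The group $\cK_0KU$ consists of the continuous functions $\bZ_p^\times\ra\bZ_p$, and
$\psi^{r_k}$ acts by translation. Since $r_k$ topologically generates
$1+p^k\bZ_p\cong\bZ_p$, we find that $\cK_1J_k=0$ and that $\cK_0J_k$ consists of the
functions on $(\bZ/p^k)^\times$. The map $h_k$ sends $y$ to the function
$u\mapsto\langle q^u,y\rangle$. This proves part 2.

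Since $\rho^*q=q^p$, we have
\begin{equation}\label{rhoformula}
\rho_*b_{k,a}=b_{k-1,a/p}\ \text{ if }p\mid a,\qquad\rho_*b_{k,a}=0\ \text{ otherwise}.
\end{equation}
So for $p^k>2$ the restriction of $\rho$ serves for part 3. For $p^k=2$ use the transfer
$D_1\ra\bS$. It pulls $1$ back to the restriction of $1+q$, so it sends the generator
$b_{1,1}$ of $\cK_0D_1$ to a generator.
\end{proof}

\begin{lemma}\label{unique}
A map $\Sigma D_k\ra M$ has at most one lift to $c$, up to homotopy.
\end{lemma}

\begin{proof}
Since $\Sigma D_k$ is $1$-connected, it suffices to show that
$[\Sigma^2D_k,M]\ra[\Sigma^2D_k,LM]$ is surjective. By part 3 of lemma \ref{Dproperties}
it suffices to prove this with $B=B_{k-1}$ in place of $D_k$.

The spectrum $LM$ is the fiber of a self-map of $KU$; for $p=2$ this follows from
$KO\wedge M\simeq KU$. As $KU^1B=0$, a map $f\colon\Sigma^2B\ra LM$ is determined by
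$f^*\colon KU^0M\ra KU^0\Sigma^2B$. On the target, $\psi^u$ acts as $u$ times an
automorphism of finite order. So $f^*$ kills every class fixed by all the $\psi^u$.
For $p$ odd this gives $f=0$.

For $p=2$, let $g\colon\Sigma^2\bS\ra M=\Sigma^{-2}\Sigma^\infty\bC P^2$ have degree $2$ on
the top cell. The Chern character shows that $g^*\mu$ is a generator, and that
$\ker g^*$ is spanned by $2\mu-\mu^2$, which is fixed by the $\psi^u$ on $KU^0M$. Thus $f^*$
factors through $g^*$, and the factorization is given by an element of $KU^0B$ fixed by
the $\psi^u$. Such an element is a $\bZ_2$-linear combination of permutation characters,
so it is induced by a map $f'\colon B\ra\bS$. Then $g\circ\Sigma^2f'$ lifts $f$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
We begin with a change of basis. Let $\alpha$ be the self-map of $\bigvee_{k\geq0}B_k$
that is the identity on $B_0$ and is $1-\rho$ on $B_k$ for $k\geq1$. It is triangular,
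hence an equivalence. Theorem \ref{Kcalculation} and \eqref{rhoformula} give, for $k\geq1$,
\begin{equation}\label{diagonal}
(\ell\alpha)_*b_{k,a}=
\begin{cases}[a/p^k]&\text{if }p\nmid a,\\ 0&\text{if }p\mid a.\end{cases}
\end{equation}
Write $\bigvee_{k\geq0}B_k=B^\circ\vee B'$, where
\begin{align*}
B^\circ&=B_0,&B'&=\textstyle\bigvee_{k\geq1}B_k&&\text{for $p$ odd},\\
B^\circ&=B_0\vee\bS,&B'&=\textstyle D_1\vee\bigvee_{k\geq2}B_k&&\text{for $p=2$}.
\end{align*}
In the second line we have split $B_1=\bS\vee D_1$ by the base point.

For $p$ odd, property (b) says that $\partial\alpha$ is $(0,1)$ on $\Sigma B^\circ$. For
$p=2$, properties (b) and (c) say that it is $(\eta,1)$ on the first summand and
$(\eta,2)-(\eta,1)=(0,1)$ on the second. In both cases the cofiber of
$\partial\alpha|\Sigma B^\circ$ is $M$, and $\bS\vee\Sigma\bS$ maps to it by projection to
$\bS$ followed by the inclusion. We obtain a map of fibration sequences
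\begin{equation}\label{ladder}
\vcenter{\xymatrix{
\Sigma^{-1}M\ar[r]\ar[d]&\TC(Y)\ar[r]\ar[d]&\Sigma B'\ar[d]^{\Sigma\ell'}\\
\Sigma^{-1}LM\ar[r]&L\TC(Y\wedge\THH(\bZ))\ar[r]&\Sigma U',}}
\end{equation}
where $U'$ is the cofiber of $\ell\alpha\colon LB^\circ\ra U$ and $\ell'$ is induced by
$\ell\alpha$. By property (a), the connecting map $\Sigma B'\ra M$ of the upper row has
components $\tr_k-\tr_{k-1}\circ\rho$.

Next we identify $\ell'$. The group $\cK_0B^\circ$ maps isomorphically to the span of
$[0]$ if $p$ is odd, and to the span of $[0]$ and $[1/2]$ if $p=2$. So $\cK_1U'=0$, and
$\cK_0U'$ is topologically free on the $[s]$ with $s$ of order greater than $2$. Let
$J'=\bigvee_{p^k>2}J_k$, and let $h\colon B'\ra J'$ be the wedge of the maps $h_k$, taken to
be zero on $D_1$ when $p=2$. By \eqref{diagonal} and part 2 of lemma \ref{Dproperties},
the maps $\ell'$ and $h$ induce surjections on $\cK_*$ with the same kernel.

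Let $F'$ be the fiber of $LB'\ra U'$. Then $\cK_*F'$ is even and torsion free, so
$L(KU\wedge F')$ is a wedge of copies of $KU$. Put $E=\bigvee_{p^k>2}KU$. It follows that
$[F',\Sigma^{-1}E]=0$ and that maps $F'\ra E$ are detected by $\cK_0$. Since $J'$ is the
fiber of a self-map of $E$, maps $F'\ra J'$ are also detected by $\cK_0$. Therefore $h$ is
null on $F'$ and factors through a map $U'\ra J'$. This map is a $\cK_*$-isomorphism
between $K(1)$-local spectra. So it is an equivalence, and it identifies $\ell'$ with $h$.

Let $N'$ be the middle vertical fiber in \eqref{ladder}, and let $c'=\fib(M\ra LM)$.
We have a fibration sequence
\[
N'\lra\Sigma\fib(h)\lra c',
\]
whose second map covers the connecting map $\Sigma B'\ra M$. The cofiber of
$\bigvee D_k\ra\fib(h)$ is $\bigvee\Sigma^{-1}\tau_{<0}J_k$, which has homotopy only in
negative degrees. So $\bigvee\Sigma D_k\ra\Sigma\fib(h)$ is an isomorphism on homotopy in
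degrees $\geq1$. Its source is $1$-connected, so the composite to $c'$ lifts to a map
$\delta$ into $c$. With lemma \ref{unique}, this proves part 1 of the theorem. The five
lemma gives $\fib(\delta)\simeq\tau_{\geq1}N'$.

The group $\pi_1N'$ is a quotient of $\pi_2c$. This is finite, because $\pi_3LM$ is finite
and $\pi_2M\ra\pi_2LM$ is injective. On the other hand there is a fibration sequence
$N\ra N'\ra F$, with $F$ as in lemma \ref{QL}, and $N$ is $1$-connected. So $N\ra N'$ is an
isomorphism in degrees $\geq2$, and $\pi_1N'$ embeds in the torsion free group $\pi_1F$.
Hence $\pi_1N'=0$ and $N\simeq\tau_{\geq1}N'\simeq\fib(\delta)$.

It remains to remove the completions. By part 1 of lemma \ref{Dproperties}, each homotopy
group of the uncompleted wedge $\bigvee\Sigma D_k$ has bounded exponent, so that wedge is
already complete. The homotopy groups of $c$ are finite, so the same applies to the wedge
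in \eqref{defN}. Thus $NA_{(p)}\ra NA^\wedge_p$ is a mod $p$ equivalence between rationally
trivial $p$-local spectra, and it is an equivalence.
\end{proof}

\section{Homotopy groups}\label{Groups}

\begin{proof}[Proof of theorem \ref{groups}]
Part 1 follows from theorem \ref{main} and the Harris-Segal splitting.

For part 2, let $X=\bC P^m$ with $m>n$, and let $g\colon X\ra X$ satisfy $g^*q=q^p$. If the
homotopy groups of a spectrum $E$ are finite $p$-groups, then $g$ acts nilpotently on each
$\widetilde E^i(X)$, by the Atiyah-Hirzebruch spectral sequence. Apply this first to the
spectrum classifying oriented $p$-complete stable spherical fibrations. It shows that some
line bundle $q^{p^{k_0}}$ has a Thom class in $p$-complete stable cohomotopy. Pull this
class back to obtain Thom classes for the $q^{p^k}$, $k\geq k_0$, with Euler classes
$\chi_k\in\widetilde\pi^2(X)$. Taking $E=\bS/p^s$ shows that, for any given $s$, the class
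$\chi_k$ is divisible by $p^s$ when $k$ is large.

Through degree $n$, the spectrum $B_k$ agrees with the fiber of
\[
\chi_k\cap-\colon\Sigma^\infty_+X\lra\Sigma^2\Sigma^\infty_+X.
\]
In this range $\pi_i\Sigma^\infty_+X$ is $T_i$ for $i$ odd and $T_i\oplus\bZ_p$ for $i\geq0$
even. The cap product is a rational isomorphism in positive even degrees, and it is
divisible by $p^s$. For $s$ large we get an exact sequence
\[
0\lra T_{n-1}\oplus C\lra\pi_nB_k\lra T_n\lra0,
\]
where $C$ is cyclic, and $C=0$ if $n$ is even. An element of $T_n$ of order $p^a$ extends
over the Moore spectrum $\Sigma^n\bS/p^a$. The identity of that spectrum is killed by
$p^{a+1}$, so for $s>a$ the extension lifts to the fiber. Hence the sequence splits, and
\[
\pi_nD_k\oplus K_n(\bF_{r_k})_{(p)}\cong T_n\oplus T_{n-1}\oplus C.
\]
The $K$-group is zero for $n$ even and cyclic of order at least $p^k$ for $n$ odd. Once
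$p^k$ exceeds the exponent of $T_n\oplus T_{n-1}$, uniqueness of cyclic decompositions gives
part 2.

For part 3, first let $p=2$. The map $\bS\ra L\bS$ is injective on $\pi_i$ for
$1\leq i\leq5$ and surjective for $2\leq i\leq6$. Its fiber therefore has no homotopy in
degrees $1$ through $5$, and $\pi_3c=\pi_4c=\pi_5c=0$. These groups also vanish for $p$ odd.
So $\pi_4N=\bigoplus_k\pi_3D_k$ at every prime. For $p=2$ we have
$\pi_3D_1=\pi_3^s(\bR P^\infty)=\bZ/8$, and for $k\geq2$
\[
\pi_3B_k\cong\bZ/8\oplus\bZ/2\oplus\bZ/2^{k+1},\qquad K_3(\bF_{r_k})_{(2)}\cong\bZ/2^{k+1};
\]
see \cite[Section 5]{He09} for the first group. Hence $\pi_3D_k\cong\bZ/8\oplus\bZ/2$. For $p$
odd, $\pi_3B_k\cong\pi_3\bS\oplus\bZ/p^k$ and $K_3(\bF_{r_k})_{(p)}\cong\bZ/p^k$. So $\pi_3D_k$
is $\bZ/3$ for $p=3$ and zero for $p>3$. Summing over $k$, $m$ and $p$ proves part 3.
\end{proof}

\begin{remark}
At $p=2$ the same method gives $\pi_1D_k=\bZ/2$ for all $k$, as well as $\pi_2D_1=\bZ/2$ and
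$\pi_2D_k=(\bZ/2)^2$ for $k\geq2$. Thus
$\pi_3N\cong\bZ/2\oplus\bigoplus_{k\geq2}(\bZ/2)^2$. This is the pattern found in
\cite[Theorem 1]{He09}, where the index is $k-1$.
\end{remark}

\section{The transfer in topological cyclic homology}\label{Transfer}

Let $G$ be a group of order $p$, and let $Z=\THH(\bS[G])$ be the suspension spectrum of the
free loop space of $BG$, with a disjoint base point. Write $Z=\bigvee_{g\in G}Z_g$ according
to components. The Frobenius lift is induced by the $p$th power map on loops, so it takes
each $Z_g$ to $Z_1^{hC_p}$. Let $\bar Z$ be the fiber of the augmentation $Z\ra\bS$, so that
$Z=\bS\vee\bar Z$. Forgetting the $G$-action on perfect modules induces a cyclotomic map
$f\colon Z\ra\bS$. Since $\THH$ is symmetric monoidal, the transfer for $\bS[G][t]$ is
$1\wedge f$, which we also call $f$. We prove the following.

\begin{proposition}\label{TCtransfer}
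Let $n\geq1$. For each $y\in\pi_{n+1}\TC(Y)$, the element $(V-1)y$ lies in the image of
$f\colon\pi_{n+1}\TC(Y\wedge\bar Z)\ra\pi_{n+1}\TC(Y)$.
\end{proposition}

Let $\lambda\colon\Sigma^\infty_+BG\ra\bS$ be the ordinary transfer. The theorem of Kahn and
Priddy \cite{KP} says that its restriction to $\Sigma^\infty BG$ is surjective on homotopy
in positive degrees. We also use the Segal conjecture for cyclic $p$-groups
\cite{Carlsson}. It says that $\pi_0\bS^{hC_{p^k}}$ is the $p$-completed Burnside ring, and it
implies that the norm $B_k\ra\bS^{hC_{p^k}}$ is split injective.

The map $f$ does not commute with the Frobenius lifts. The next lemma measures the failure.

\begin{lemma}\label{components}
\leavevmode
\begin{enumerate}
\item The constant loops identify $Z_1$ with $\Sigma^\infty_+BG$ and $f|Z_1$ with $\lambda$,
with trivial $\bT$-actions.
\item For $g\neq1$ the map $f|Z_g$ is equivariantly null.
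\item For $g\neq1$ the composite $Z_g\ra Z_1^{hC_p}\ra\bS^{hC_p}$ is an equivariant
equivalence $Z_g\ra\bS_{hC_p}$ followed by the norm.
\end{enumerate}
\end{lemma}

\begin{proof}
The inclusion of constant loops is adjoint to the composite of assembly and trace,
\[
\Sigma^\infty_+BG\lra K(\bS[G])\lra\TC(Z)\lra Z^{h\bT}.
\]
The forgetful functor sends the free module, with its automorphisms $G$, to the suspension
spectrum of the finite set $G$, with its translations. So assembly followed by transfer
is $\lambda$ followed by the unit $\bS\ra K(\bS)$. This proves part 1.

For $g\neq1$, the homotopy orbit space of the component of $g$ is the classifying space of
the connected $p$-fold cover of $\bT$, which is again a circle. Equivariant maps
$Z_g\ra\bS$ are therefore classified by $\pi_0\bS^{h\bT}$, the limit of the completed
Burnside rings of the $C_{p^k}$. In a finite $C_{p^k}$-set, the numbers of points fixed by
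$C_{p^j}$ and $C_{p^{j+1}}$ are congruent modulo $p^{k-j}$. In the limit all these numbers
agree, so the limit is $\bZ_p$, detected by the degree on a point. The degree of $f|Z_g$ is
the trace of $g$ acting on $\bZ[G]$, which is zero. This proves part 2.

Since $f$ is cyclotomic, part 2 shows that the composite in part 3 becomes equivariantly
null in $\bS^{tC_p}$. So it lifts to an equivariant map $\gamma\colon Z_g\ra\bS_{hC_p}$. The
Frobenius lift sends the loop $g$ to a map $BC_p\ra BG$ that is nontrivial on fundamental
groups. Its composite with $\lambda$ is the class of the free orbit, which is the norm of $1$.
Thus $\gamma$ has degree one on $\pi_0$. The homotopy orbits of the source and of the target
of $\gamma$ both have $\bZ_p$-cohomology $\bZ_p[z]$, with the generator of $H^2(B\bT)$ acting
as $pz$. The map $\gamma^*$ commutes with this action and sends $1$ to $1$, so it sends
$z^i$ to $z^i$. Hence $\gamma$ is an equivalence on homotopy orbits. Its cofiber is bounded
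below, so $\gamma$ is an equivalence.
\end{proof}

Fix $n\geq1$ and form the uncompleted sums
\[
P=\bigoplus_{k\geq0}\pi_nB_k,\qquad
\bar P=\bigoplus_{k\geq0}\pi_n(Y_k\wedge\bar Z)_{h\bT}.
\]
We regard $\pi_n\Sigma^\infty BG$ as a subgroup of the summand $k=0$ of $\bar P$, using
constant loops. For $X=\bS$ or $\bar Z$, the \emph{coordinates} of an element of
$\pi_{n+1}\TC(Y\wedge X)$ are its images in the groups $\pi_n(Y_k\wedge X)_{h\bT}$.

\begin{lemma}\label{Phi}
There is a surjection $\Phi\colon\bar P\ra P$ that commutes with $V$ and restricts to
$\lambda\colon\pi_n\Sigma^\infty BG\ra\pi_nB_0$, with the following property. If
$y\in\pi_{n+1}\TC(Y\wedge\bar Z)$ has coordinates $a\in\bar P$, then $f(y)$ has coordinates
$\Phi(a)$.
\end{lemma}

\begin{proof}
Given a finitely supported sequence $a_k\in\pi_n(Y_k\wedge Z)_{h\bT}$, define
$u_k\in\pi_{n+1}(Y_k\wedge Z)^{h\bT}$ by
\begin{equation}\label{recursion}
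u_k-\Psi u_{k-1}=\Nm(a_k),\qquad u_{-1}=0.
\end{equation}
Use superscripts for components in the $Z_g$. Since $\Psi$ lands in the component of
$1\in G$, we have $u^g_k=\Nm(a^g_k)$ for $g\neq1$. By parts 1 and 2 of lemma
\ref{components}, $fu_k=fu^1_k$ and $\Psi fu^1_{k-1}=f\Psi u^1_{k-1}$. Therefore
\[
fu_k-\Psi fu_{k-1}=f\Nm(a^1_k)+\sum_{g\neq1}f\Psi\Nm(a^g_{k-1}).
\]
The group $C_p$ acts trivially on $Y_k$, so $(Y_k)_{hC_p}=Y_{k-1}\wedge\bS_{hC_p}$. The
equivalence in part 3 of lemma \ref{components} thus gives an isomorphism
$\gamma_g\colon\pi_n(Y_{k-1}\wedge Z_g)_{h\bT}\ra\pi_nB_k$. By transitivity of norms,
$f\Psi\Nm(a^g_{k-1})=\Nm\gamma_g(a^g_{k-1})$. We conclude that
\begin{equation}\label{Phiformula}
fu_k-\Psi fu_{k-1}=\Nm(\Phi(a)_k),\qquad
\Phi(a)_k:=(1\wedge\lambda)a^1_k+\sum_{g\neq1}\gamma_g(a^g_{k-1}).
\end{equation}

The norm $\Sigma B_k\ra Y_k^{h\bT}\simeq\Sigma\bS^{hC_{p^k}}$ is injective on homotopy, so the
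first equation in \eqref{Phiformula} characterizes $\Phi$. As $V$ commutes with $\Nm$, $\Psi$
and $f$, it commutes with $\Phi$. By proposition \ref{BHM}, the images of a class in $\TC$ in
homotopy fixed points and in homotopy orbits are related by \eqref{recursion}. Applying this
to $y$ and to $f(y)$ proves the assertion about coordinates.

It remains to see that the restriction of $\Phi$ to $\bar P$ is surjective. The summand
$\pi_nB_0$ is in the image by the Kahn-Priddy theorem. Let $x\in\pi_nB_k$ with $k\geq1$. Choose
$g\neq1$, put $w=\gamma_g^{-1}(x)$, and let $w'\in\pi_nB_{k-1}$ be the augmentation of $w$. Then
$w-w'\in\bar P$ and $\Phi(w-w')=x-pw'$. Now use induction on $k$.
\end{proof}

\begin{proof}[Proof of proposition \ref{TCtransfer}]
The cofiber of $1-\psi$ on $Y\wedge\bar Z$ is the telescope of the $Y_k\wedge\bar Z$. The $p$th
power map on loops lands in $Z_1$ and commutes with evaluation at the base point. So evaluation
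identifies the telescope with $(\bS\vee\Sigma\bS)\wedge\Sigma^\infty BG$. Let
\[
\bar\partial\colon\bar P\lra\pi_{n+1}\Sigma^\infty BG\oplus\pi_n\Sigma^\infty BG
\]
be the map given by proposition \ref{BHM}. As for $\partial$, the operation $V$ acts on the
target by $\operatorname{diag}(1,p)$, and $\bar\partial b=(\eta b,b)$ for
$b\in\pi_n\Sigma^\infty BG$. Choose $e$ such that $p^e$ kills the target of $\bar\partial$ and
the group $\pi_{n+1}(\bS\vee\Sigma\bS)$. Both are finite.

Let $\cQ$ be the cokernel of the map $f$ in the statement. We must show that $V-1$ is zero on
$\cQ$. The image of $\pi_{n+2}(\bS\vee\Sigma\bS)$ in $\pi_{n+1}\TC(Y)$ is spanned by products
$\theta\iota$, with $\iota\in\pi_*\TC(Y)$ and $\theta\in\pi_*\bS$ of positive degree. Write
$\theta=\lambda\theta'$ with $\theta'\in\pi_*\Sigma^\infty BG$. Assembly turns $\theta'$ into a
class in $\pi_*\TC(\bar Z)$, whose product with $\iota$ has transfer $\theta\iota$. So by
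\eqref{spherical}, $\cQ$ is a quotient of the kernel of $\partial$ on
$\widehat P=\pi_n\bigvee B_k$.

We need two observations to deal with the completion. Each $\pi_iB_k$ is a finitely generated
$\bZ_p$-module. Hence $\widehat P$ is the derived completion of $P$, and
$\widehat P/p^r=P/p^r$ embeds in $\prod_k\pi_nB_k/p^r$. Put $P_0=P\cap\ker\partial$.
\begin{enumerate}
\item[(i)] The subgroup $p^{r+e}\widehat P$ lies in $p^r\ker\partial$. So it maps to zero in
$\cQ/p^r$, and $P_0\ra\cQ/p^r$ is surjective.
\item[(ii)] If $\bar a\in\bar P$ and $\bar\partial\bar a=0$, then $\Phi(\bar a)$ lies in $P_0$
and maps to zero in every $\cQ/p^r$. Indeed, $\bar a$ comes from some
$y\in\pi_{n+1}\TC(Y\wedge\bar Z)$. By lemma \ref{Phi}, $\Phi(\bar a)$ has the same coordinates
as $f(y)$, so their difference in $\widehat P$ is divisible by every power of $p$.
\end{enumerate}

Let $a\in P_0$ and choose $\bar a\in\bar P$ with $\Phi(\bar a)=a$. Applying (ii) to $p^e\bar a$
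and using (i), we find $p^e\cQ\subset p^{e+1}\cQ$. The derived complete group $p^e\cQ$ is then
divisible, so $p^e\cQ=0$.

Now write $\bar\partial\bar a=(b',b)$. The element $\bar\partial(\bar a-b)=(b'-\eta b,0)$ is
fixed by $V$, so $\bar\partial$ kills $(V-1)(\bar a-b)$. By (ii),
\[
\Phi\bigl((V-1)(\bar a-b)\bigr)=(V-1)(a-\lambda b)
\]
lies in $P_0$ and is zero in $\cQ$. Applying $\partial$, and using $\partial a=0$ with properties
(b) and (c), gives $(p-1)\lambda b=0$. So $\lambda b=0$, and $(V-1)a$ is zero in $\cQ$. By (i),
$P_0$ maps onto $\cQ=\cQ/p^e$, and the proof is complete.
\end{proof}

\section{The Kahn-Priddy theorem for the circle}\label{KahnPriddy}

For a ring spectrum $R$, let $NK(R)$ and $N\!\TC(R)$ be the reduced parts of $K(R[t])$ and
$\TC(R[t])$. A bar over a functor applied to $\bS[G]$ denotes the fiber of the augmentation.
We first lift proposition \ref{TCtransfer} to $K$-theory.

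\begin{lemma}\label{lifting}
Let $j\geq2$ and $x\in\pi_jNA_{(p)}$. Suppose that the trace of $x$ is the transfer of an
element of $\pi_j\overline{N\!\TC}(\bS[G])$. Then $x$ is the transfer of an element of the
uncompleted group $\overline{NK}_j(\bS[G])_{(p)}$.
\end{lemma}

\begin{proof}
We use the Milnor square
\begin{equation}\label{Rim}
\vcenter{\xymatrix{\bZ[G]\ar[r]\ar[d]&\bZ[\zeta_p]\ar[d]\\ \bZ\ar[r]&\bF_p.}}
\end{equation}
The three rings other than $\bZ[G]$ are regular, so their Nil-terms vanish. The groups
$\operatorname{Tor}^{\bZ[G]}_*(\bZ,\bZ[\zeta_p])$ are killed by $p$. By
\cite[Theorem C]{LT}, each birelative $K$-group of \eqref{Rim}, and of its polynomial
extension, has bounded exponent. So each $NK_i(\bZ[G])$ has bounded exponent. The map
$\bS[G][t]\ra\bZ[G][t]$ is a $\pi_0$-isomorphism, and each homotopy group of its fiber has bounded
exponent. The same then holds for its relative $K$-groups \cite[Section 2]{LT}. Hence each
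$NK_i(\bS[G])$ has bounded exponent, and we may work with completions throughout.

Let $E(R)$ be the cofiber of $NK(R)\ra N\!\TC(R)$. It depends only on $\pi_0R$ for connective
$R$ \cite{DGM}, and it satisfies excision \cite[Theorem B]{LT}. As $E(\bF_p)=N\!\TC(\bF_p)$ has no
homotopy above degree $1$, the square \eqref{Rim} gives
\[
\pi_i\bar E(\bS[G])\cong\pi_iE(\bZ[\zeta_p])\qquad\text{for }i\geq2,
\]
compatibly with the action of $\Delta=\operatorname{Aut}(G)$. Apply additivity to the sequence of
bimodules $0\ra\bZ\ra\bZ[G]\ra\bZ[\zeta_p]\ra0$. The first term induces the augmentation, so on
$\bar E$ the transfer corresponds to the transfer $\nu^*$ of the inclusion
$\nu\colon\bZ\ra\bZ[\zeta_p]$. We have $\nu^*\nu_*=p-1$. We also have
$\nu_*\nu^*=\sum_{\sigma\in\Delta}\sigma$, because $\bZ[\zeta_p]\otimes\bZ[\zeta_p]$ has a filtration
whose quotients are the twisted bimodules $\bZ[\zeta_p]_\sigma$. Since $p-1$ is invertible, the
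transfer is an isomorphism $\pi_i\bar E(\bS[G])^\Delta\ra\pi_iE(\bS)$ for $i\geq2$.

The transfer is invariant under $\Delta$, and taking $\Delta$-invariants is exact. We obtain a
diagram with exact rows, in which the upper row is evaluated on $\bS[G]$ and the lower on $\bS$:
\[
\xymatrix@C=3ex{
(\pi_{j+1}\bar E)^\Delta\ar[r]\ar[d]^{\cong}&(\pi_j\overline{NK})^\Delta\ar[r]\ar[d]&
(\pi_j\overline{N\!\TC})^\Delta\ar[r]\ar[d]&(\pi_j\bar E)^\Delta\ar[d]^{\cong}\\
\pi_{j+1}E\ar[r]&\pi_jNK\ar[r]&\pi_jN\!\TC\ar[r]&\pi_jE.}
\]
By averaging, the trace of $x$ is the transfer of an invariant element $y$. By the right-hand
isomorphism, $y$ lifts to some $z\in(\pi_j\overline{NK})^\Delta$. The difference between $x$ and the
transfer of $z$ comes from $\pi_{j+1}E$, so it is a transfer by the left-hand isomorphism.
\end{proof}

\begin{proof}[Proof of theorem \ref{KP}]
We now localize at $p$ instead of completing. For a finite group $H$, the fundamental theorem
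splits $\pi_jA(S^1{\times}BH)$, for $j\geq1$, as
\[
K_j(\bS[H])\oplus K_{j-1}(\bS[H])\oplus NK_j(\bS[H])\oplus NK_j(\bS[H]).
\]
The functors defining this splitting commute with induction and restriction in $H$, so the
splitting respects augmentations and transfers. Let $j\geq2$. On the first two summands of
\eqref{fundamental}, the theorem is Waldhausen's result \cite{Wa82} that
$\pi_i\widetilde A(B\Sigma_p)_{(p)}\ra\pi_iA(*)_{(p)}$ is surjective for $i>0$.

The two Nil-terms are exchanged by reflecting the circle, so we treat the one coming from
$\bS[t]\subset\bS[t^{\pm1}]$. On it $\tau^p_*$ is $V$. Let $\Gamma$ be the cokernel of the transfer
\[
\overline{NK}_j(\bS[G])_{(p)}\lra\pi_jNA_{(p)}=\bigoplus_{(m,p)=1}V_m\pi_jN.
\]
The $V_m$ commute with $V$ and with the transfer. So proposition \ref{TCtransfer} and lemma
\ref{lifting} show that $V$ is the identity on $\Gamma$.

On the other hand, apply \eqref{GSformula} to the simplicial abelian group $B\bZ\simeq S^1$. For
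$x\in\pi_jNA_{(p)}$ it shows that $Vx$ is a transfer from $\Sigma_p$. Such a transfer factors through
the subgroup $G\subset\Sigma_p$. Projecting to the Nil-term, we see that $Vx$ is the transfer of an
element of
\[
NK_j(\bS[G])_{(p)}=\overline{NK}_j(\bS[G])_{(p)}\oplus\pi_jNA_{(p)}.
\]
On the second summand the transfer is multiplication by $p$. Therefore
$\Gamma=V\Gamma\subset p\Gamma$. Since $\Gamma$ has bounded exponent, $\Gamma=0$.

The composite of induction from $G$ to $\Sigma_p$ with $\phi_p$ is $(p-1)!$ times the transfer
from $G$, and induction preserves reduced parts. This proves surjectivity for $j\geq2$.

For $j=1$, consider the summand $K_0(\bZ)_{(p)}=\bZ_{(p)}$ of $\pi_1A(S^1)_{(p)}$. The corresponding
summand of the source is the $p$-localization of the finite group $\widetilde K_0(\bZ[\Sigma_p])$, so
the transfer is not surjective.
\end{proof}

\end{document}
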